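# Connected-set-transitive graphs without the hypothesis on ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamann and Pott classified the $k$-CS-transitive graphs with more than one end. We show that for infinite locally finite graphs the hypothesis on ends can be deleted exactly when $k\ge 9$. For $k$-CS-homogeneous graphs it can be deleted exactly when $k\ge7$. For $k\ge5$ and arbitrary degrees, we also extend their classification to graphs whose automorphism group is only assumed transitive on induced $k$-vertex paths. Finally, we show that every locally finite $7$-connected-homogeneous graph is connected-homogeneous, which solves a problem of Devillers, Fawcett, Praeger and Zhou.

## 1. Introduction

A graph is *$k$-CS-transitive* if any two isomorphic connected induced subgraphs on exactly $k$ vertices lie in the same orbit of its automorphism group. It is *$k$-CS-homogeneous* if every isomorphism between two such subgraphs extends to an automorphism. It is *$k$-CH* if it is $j$-CS-homogeneous for all $j\le k$, and *CH* if it is $k$-CH for all $k$.

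For cardinals $\kappa,\lambda\ge2$ we use the following graphs.

- $T_{\kappa,\lambda}$ is the biregular tree with degrees $\kappa$ and $\lambda$.
- $X_{\kappa,\lambda}$ is the connected graph whose blocks are complete of order $\kappa$, with each vertex in $\lambda$ blocks.
- $L(Y)$ is the line graph of $Y$.
- $Y[H]$ is obtained by *substituting* $H$ for each vertex of $Y$: copies of $H$ that replace adjacent vertices are completely joined.
- $Z_{\kappa,\lambda}(H_1,H_2)$ is obtained from $T_{\kappa,\lambda}$ by substituting $H_1$ for the vertices of one bipartition class and $H_2$ for those of the other.

### Previous results

Gray [11] classified the connected locally finite $3$-CS-transitive graphs with more than one end. Hamann and Pott [12] classified, for every $k\ge3$ and arbitrary degrees, the connected $k$-CS-transitive and $k$-CS-homogeneous graphs with more than one end. These have the form $X_{\kappa,\lambda}[H]$, $L(T_{2,\kappa})$ or $Z_{\kappa,\lambda}(H_1,H_2)$. The substituted graphs are finite and homogeneous, and the parameters satisfy numerical restrictions that we shall not need.

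Without a hypothesis on ends, the strongest results I know are those of Devillers, Fawcett, Praeger and Zhou [6], which assume the stronger $k$-CH property. They classify the locally finite $4$-CH graphs that are locally connected, or that contain both triangles and induced $4$-cycles. They also show that *finite* $7$-CH graphs are CH, apart from one unresolved class [6, Corollary 1.9]. They ask whether some absolute constant in place of $7$ eliminates that class [6, Problem 1.10]. The related papers [13, 17] concern finite graphs and $k=3$.

### New results

**Theorem A.** *Let $G$ be an infinite connected locally finite graph. If $G$ is $k$-CS-transitive for some $k\ge9$, or $k$-CS-homogeneous for some $k\ge7$, then $G$ has more than one end. For these $k$, the lists of Hamann and Pott therefore contain all infinite connected locally finite examples.*

*Both bounds are sharp. There are one-ended connected locally finite $k$-CS-transitive graphs for every $k\le8$, and $k$-CS-homogeneous ones for every $k\le6$.*

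Local finiteness cannot be omitted, as the Rado graph shows. The proof also shows that a finite connected graph satisfying either symmetry hypothesis, and of diameter at least $3(k-1)$, arises from a cycle by substitution.

The second theorem allows arbitrary degrees and weakens the symmetry hypothesis to a single isomorphism type of subgraph. Call $G$ *$P_k$-transitive* if $\operatorname{Aut}G$ is transitive on its unoriented induced $k$-vertex paths. A ray is *metric* if it meets every set of finite diameter in only finitely many vertices. In a locally finite graph every ray is metric.

**Theorem B.** *Let $k\ge5$, and let $G$ be a connected graph with at least two ends that contain metric rays. Then $G$ is $P_k$-transitive if and only if it is isomorphic to one of the following:*

1. *$X_{\kappa,\lambda}[H]$;*
2. *$L(T_{\kappa,\lambda})[H]$, with $k$ odd;*
3. *$Z_{\kappa,\lambda}(H_1,H_2)$, with $k$ even.*

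*Here $\kappa,\lambda\ge2$ are arbitrary cardinals, and $H,H_1,H_2$ are vertex-transitive graphs without an induced $k$-vertex path. The graph $H$ and at least one of $H_1,H_2$ are finite.*

Every graph in the Hamann–Pott list for $k\ge 5$ satisfies the hypotheses of Theorem B.

**Corollary C.** *Every connected locally finite $7$-CH graph, finite or infinite, is CH.*

The proofs rest on two new steps. Section 3 proves a structure theorem for $P_k$-transitive graphs that makes no use of ends. Section 4 gives a criterion for a symmetric graph to be a tree. It covers infinite vertex stabilisers, to which the classical bounds on arc-transitivity do not apply.

## 2. Conventions and quoted results

We write $x\sim y$ for adjacency. Two objects are *equivalent* if an automorphism maps one to the other. A *module* is a vertex set $M$ such that each vertex outside $M$ is adjacent to all or none of $M$.

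An *$n$-arc* is a walk $(x_0,\dots,x_n)$ with $x_{i-1}\ne x_{i+1}$. A group $\Gamma$ of automorphisms is *locally $n$-arc-transitive* if each stabiliser $\Gamma_x$ is transitive on the $n$-arcs starting at $x$. A graph is *thick* if all its degrees are at least $3$.

In the first two results, $\Gamma$ acts faithfully, with finite vertex stabilisers, on a connected thick locally finite graph. The versions for finite graphs and for trees are equivalent, because the lifted group on the universal covering tree is virtually free.

**(BS)** (van Bon and Stellmacher [3].) If $\Gamma$ is locally $s$-arc-transitive, then $s\le9$.

**(W)** (Weiss [15, 16]; see also [5], and [7] for degree $3$.) Suppose $\Gamma$ is transitive on $5$-arcs, and let $xy$ be an edge. Then the amalgam $(\Gamma_x,\Gamma_{xy},\Gamma_y)$ is isomorphic to the amalgam of point, flag and line stabilisers in a flag-transitive collineation group of the symplectic quadrangle $W(2^f)$ or of the split Cayley hexagon $H(3^f)$.

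**(N)** (Elbracht, Kneip and Teegen [9, Theorem 1.3], applied to the profiles of ends; compare [8].) Let $Y$ be a connected graph with more than one end. There is a nonempty $\operatorname{Aut}Y$-invariant family $\mathcal S$ of finite vertex sets with two properties:

- each $S\in\mathcal S$ is a smallest set separating some pair of ends;
- for $S,S'\in\mathcal S$, the set $S$ meets at most one component of $Y-S'$.

Result (W) depends on the classification of finite simple groups. Of these three results, Theorem B uses only (N).

## 3. Graphs with one orbit of induced paths

Throughout this section, $d=k-1\ge4$ and $G$ is a connected $P_k$-transitive graph of diameter at least $3d$. Degrees may be infinite. Several arguments below are local versions of arguments for distance-hereditary graphs [2].

Call a path *straight* if it is a subpath of an induced path of length $d$.

**(S1)** *Every straight path extends, by $d$ edges at each end, to a geodesic. Every vertex lies on a straight path.*

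Indeed, every induced path of length $d$ is equivalent to the middle third of a geodesic of length $3d$. Also, every vertex is an end of a geodesic of length $d$.

**(S2)** *Let $0\le j<d$. Along any induced path of length at least $d$, the subpaths of length $j$ alternate between two orbits, which may coincide. This pair of orbits depends only on $j$. If $d-j$ is even, the orbits coincide.*

To see this, take three consecutive subpaths $W_0,W_1,W_2$ of length $d$ of a geodesic. Choose automorphisms $W_0\to W_1$ and $W_1\to W_2$. If one of them preserves direction, all subpaths of length $j$ of its domain are equivalent. Otherwise their composite shifts $W_0$ by two steps. In either case the orbits alternate along one induced path of length $d$, and hence along all of them.

Two consecutive subpaths of length $j$ lie in a common subpath of length $d$, so the alternation holds on longer induced paths too. If $d-j$ is even, (S1) makes every straight path of length $j$ the central segment of one of length $d$. This proves the last assertion.

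For a straight path $avb$, call
$$M(a,b)=N(a)\cap N(b)$$
a *cell*. Any vertex of this cell can replace $v$ in a geodesic through $avb$. Thus, given a cell and any vertex $v$ in it, there is a geodesic $Q=q_{-d}\dots q_d$ with $q_0=v$ for which the cell is $M_0$. Here $M_i=M(q_{i-1},q_{i+1})$. We keep this notation.

**(S3)** *$M_0$ is completely joined to $M_1$ and to $M_{-1}$.*

Suppose $w\in M_0$ and $w'\in M_1$ are nonadjacent. According as $w'\sim q_1$ or not, the path
$$q_{-d}\dots q_{-1}\,w\,q_1\,w'\qquad\text{or}\qquad q_{-d}\dots q_{-1}\,w\,q_1\,q_2\,w'$$
is induced. Its segment from $q_{-1}$ to $w'$ is straight and has length $3$ or $4$. But these two vertices have distance $2$, contradicting (S1). The case of $M_{-1}$ is symmetric.

**(S4)** *If $u\in N(q_0)\setminus M_0$, then, after reversing $Q$ if necessary, the path $q_{-d}\dots q_0u$ is induced.*

The vertex $u$ has no neighbour $q_i$ with $|i|\ge3$. If $u\sim q_2$, then $u$ has distance at least $2$ from every $q_i$ with $i<0$. The case $u\sim q_{-2}$ is symmetric. In the remaining case, choose the direction so that $u\not\sim q_{-1}$.

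**Lemma 1.** *Every finite cell is a module.*

*Proof.* Let $M$ be a finite cell. Suppose $u\notin M$ is adjacent to $v\in M$ but not to $w\in M$. Choose $Q$ with $q_0=v$ and $M_0=M$, directed as in (S4), and put $a=q_{-1}$ and $b=q_1$. By (S3), $u\not\sim q_2$.

By (S2), both $avu$ and $avb$ are equivalent to $q_{-3}q_{-2}a$. Hence $|M(a,u)|=|M|$. Since $w\in M\setminus M(a,u)$ and $M$ is finite, there is a vertex $w'\in M(a,u)\setminus M$. Note that $w'\not\sim b$. Define
$$
R=\begin{cases}
a\,w'\,u\,b&\text{if }u\sim b,\\
u\,w'\,w\,b&\text{if }u\not\sim b\text{ and }w\sim w',\\
u\,w'\,a\,w\,b&\text{otherwise.}
\end{cases}
$$
In each case $R$ is induced, has length $3$ or $4$, and has ends at distance $2$.

No vertex of $R-b$ is equal or adjacent to any $q_i$ with $i\ge2$. For $u$ this was noted above, and for $a,w,w'$ it holds because $q_i$ has distance at least $3$ from $a$. So $Rq_2\dots q_d$ is induced and $R$ is straight, contradicting (S1). ∎

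A cell has diameter at most $2$ in $G$, and a path on at least four vertices has only trivial modules. Therefore:

**(S5)** *If a cell is a module, then a geodesic of length at least $3$ meets it in at most one vertex.*

**Lemma 2.** *If some cell is finite, then all cells are modules, and they partition $V(G)$.*

*Proof.* By (S2), the cell sizes along every geodesic $Q$ alternate between two fixed values $m$ and $m'$, with $m$ finite. If $m'$ is also finite, all cells are modules by Lemma 1. Suppose that $m'$ is infinite.

*No vertex lies in both a finite and an infinite cell.* Otherwise there are geodesics $(q_i)$ and $(r_i)$ with $q_0=r_0=v$, where $M(q_{-1},q_1)$ is finite and $M(r_{-1},r_1)$ is infinite. By (S5), $r_1\notin M(q_{-1},q_1)$. By (S4), we may assume that $q_{-d}\dots q_{-1}vr_1$ is induced.

The cell $F=M(v,r_2)$ is finite, so it is a module. It contains $r_1$, whereas $q_{-2}\notin F$ and $q_{-2}\not\sim r_1$. Hence $q_{-1}\notin F$, that is, $q_{-1}\not\sim r_2$. So $q_{-1}vr_1\dots r_d$ is also induced. Applying (S2) to these two induced paths shows that $M(q_{-1},r_1)$ is both finite and infinite, a contradiction.

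Call a vertex *light* or *heavy* according as its cells are finite or infinite. Every straight edge has one end of each kind.

*Infinite cells are modules.* Let $M_0$ be infinite, and suppose $u\notin M_0$ is adjacent to $v=q_0$ but not to $w\in M_0$. By (S4), we may assume that $avu$ is straight, where $a=q_{-1}$. Extend it to a geodesic $avur_2\dots r_d$. As $w\sim a$, the vertex $w$ has no neighbour among $r_2,\dots,r_d$.

If $w\sim v$, then $wvur_2\dots r_d$ is induced. This makes $wv$ a straight edge with two heavy ends, which is impossible. If $w\not\sim v$, then $wavur_2\dots r_d$ is induced. So $M(w,v)$ is a cell containing the light vertex $a$, and it has $m$ elements. But by (S3) it contains $M_{-1}\cup M_1$, which has $2m$ elements. This is again a contradiction.

So all cells are modules, whether or not $m'$ is finite. If cells $M$ and $M(a,b)$ share a vertex $v$, then (S1) and (S5), applied to $avb$, give $a,b\notin M$. Hence $M\subseteq M(a,b)$, and equality follows by symmetry. The cells cover $V(G)$ by (S1). ∎

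Assume from now on that some cell is finite. Let $Y$ be the quotient graph whose vertices are the cells, so that $G$ arises from $Y$ by substitution.

Automorphisms of $G$ permute the cells. Induced subgraphs of $Y$ lift to $G$ by choosing representatives, and distances between distinct cells are preserved. Hence $Y$ is $P_k$-transitive and has diameter at least $3d$. If $G$ is $k$-CS-transitive or $k$-CS-homogeneous, then so is $Y$.

Call a walk *reduced* if every three consecutive vertices form an induced path. Call the vertices of $Y$ *points* and its maximal cliques *lines*. Let $\Delta$ be the point–line incidence graph.

**Theorem 3.** *Every reduced walk in $Y$ of length at most $d$ is a straight path. Each edge of $Y$ lies in a unique line, and $\Delta$ has minimum degree at least $2$ and girth at least $4d$. Moreover, one of the following holds:*

- *(a) $\Delta$ is thick and biregular;*
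- *(b) $Y=\Theta$;*
- *(c) $Y=L(\Theta)$.*

*In (b) and (c), $\Delta$ is the subdivision of the graph $\Theta$, which is regular or bipartite biregular. It can be nonregular only if $k$ is even in (b), or odd in (c).*

*Proof.* By (S5), the straight paths of $Y$ are the projections of those of $G$. By (S4), every edge of $G$ between distinct cells is straight, so every edge of $Y$ is straight. By construction, the ends of a straight path of length $2$ in $Y$ have a unique common neighbour.

Let $p_0\dots p_j$ be straight, with $1\le j<d$, and let $up_0p_1$ be induced. Extend the first path to a geodesic $p_0\dots p_d$. Uniqueness of the common neighbour gives $u\not\sim p_2$, and distance gives $u\not\sim p_i$ for $i\ge3$. Thus $up_0\dots p_{d-1}$ is induced. The first assertion follows by induction.

Consequently, two nonadjacent points have at most one common neighbour, and each edge lies in a unique line. By (S1), each point lies on at least two lines. The arcs of $\Delta$ between points correspond exactly to the reduced walks of $Y$. Reduced walks of length at most $d$ are geodesics, so every cycle of $\Delta$ contains at least $2d$ points.

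Suppose $d$ is odd. By (S2), all edges of $Y$ are equivalent, so all lines have the same size $\kappa$. Also, points at distance $2$ are equivalent. If $\kappa=2$, this gives (b). If $\kappa\ge3$, let $x,y,z$ be distinct points on a line, and let $z'\neq z$ lie on another line through $z$. Both $x$ and $y$ are equivalent to $z'$. By connectivity all points are equivalent. This gives (a), or (c) with $\Theta$ regular.

Suppose $d$ is even. By (S2), all points are equivalent, so each lies on the same number $\lambda$ of lines. Also, two lines joined by a $4$-arc of $\Delta$ are equivalent. If $\lambda=2$, this gives (c). If $\lambda\ge3$, two lines through a point $x$ are joined by $4$-arcs to a common line, by way of a third line through $x$. So all lines are equivalent. This gives (a), or (b) with $\Theta$ regular. ∎

## 4. A criterion for being a tree

An *$(a,b,c)$-spider* at $x$ is an ordered triple of arcs starting at $x$, of lengths $a,b,c$, with distinct first edges. These arcs are its *legs*. An *unordered* spider is the corresponding set of three arcs.

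Part (i) of the next lemma is in the spirit of Gardiner [10] and Burger and Mozes [4, §3.3]; for degree $3$ see [1]. Part (ii) treats two vertex orbits. The idea is to extend an arc using automorphisms that act trivially near its other end.

**Lemma 4.** *Let $T$ be a thick locally finite tree, and let $\Gamma\le\operatorname{Aut}T$ have infinite vertex stabilisers. Suppose that one of the following holds:*

- *(i) $\Gamma$ is vertex-transitive and $\Gamma_x$ is $3$-transitive on $N(x)$;*
- *(ii) every $\Gamma_x$ is transitive on the $(2,2,3)$-spiders at $x$.*

*Then $\Gamma$ is locally $n$-arc-transitive for all $n$.*

*Proof.* Let $\Gamma_x^{[r]}$ be the pointwise stabiliser of the ball of radius $r$ about $x$. For an arc $\alpha=(x_0,\dots,x_n)$ with $n\ge1$, let $\Gamma_\alpha$ be its pointwise stabiliser, and put $E(\alpha)=N(x_n)\setminus\{x_{n-1}\}$. We use repeatedly that a normal subgroup of a group acting $2$-transitively acts either trivially or transitively.

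Call $\alpha$ *active* if $\Gamma_{x_0}^{[n]}$ acts nontrivially on $E(\alpha)$. Each $\Gamma_x^{[r]}$ has finite index in $\Gamma_x$ and so is nontrivial. Hence there are arbitrarily long active arcs. A terminal segment of an active arc is active. So there is a bipartition class $V_0$ of $T$ in which active arcs of every length end.

Under either hypothesis, any two vertices of $V_0$ are in the same $\Gamma$-orbit. Therefore, once $\Gamma$ is known to be locally $n$-arc-transitive, every $n$-arc ending in $V_0$ is active.

**(i)** We prove by induction that $\Gamma$ is transitive on $n$-arcs, and that $\Gamma_\alpha$ is $2$-transitive on $E(\alpha)$ for each $n$-arc $\alpha$. This holds for $n=1$. Assume it for $n$. Transitivity on $(n+1)$-arcs follows at once.

Let $\beta=(x_0,\dots,x_{n+1})$ extend $\alpha$. All $n$-arcs are active, so the normal subgroup $K=\Gamma_{x_0}^{[n]}$ of $\Gamma_\alpha$ is transitive on $E(\alpha)$. Thus $\Gamma_\alpha=K\Gamma_\beta$. It follows that $\Gamma_\beta$ and $\Gamma_\alpha$ induce the same group on $N(x_0)\setminus\{x_1\}$. This group is $2$-transitive, by the induction hypothesis for the reverse of $\alpha$. So the assertion holds for the reverse of $\beta$, which is an arbitrary $(n+1)$-arc.

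**(ii)** Call $\alpha$ *rich* if it satisfies the following two conditions.

- (R1) $\Gamma_\alpha$ is $2$-transitive on $E(\alpha)$.
- (R2) For distinct $b,b'\in E(\alpha)$, the group $\Gamma_{\alpha b}\cap\Gamma_{\alpha b'}$ is transitive on $E(\alpha b)\times E(\alpha b')$.

Richness depends only on the last edge of $\alpha$ and the group induced by $\Gamma_\alpha$ on the ball of radius $2$ about $x_n$. By hypothesis, arcs of length at most $3$ are rich.

Suppose $n\ge3$ and all arcs of length at most $n$ are rich. Then $\Gamma$ is locally $(n+1)$-arc-transitive. For an $n$-arc $\alpha$, we claim that
$$K=\Gamma_\alpha\cap\Gamma_{x_0}^{[2]}$$
is transitive on $E(\alpha)$.

If $x_n\in V_0$, then $\alpha$ is active, and $\Gamma_{x_0}^{[n]}\le K$ is transitive by (R1).

Otherwise $\alpha'=(x_0,\dots,x_{n-1})$ is active, so $J=\Gamma_{x_0}^{[n-1]}$ is transitive on $E(\alpha')$. Put $b=x_n$. The group $J_b\le K$ is normal in $\Gamma_\alpha$, so it acts on $E(\alpha)$ transitively or trivially. Suppose it acts trivially, and take $b'\in E(\alpha')\setminus\{b\}$. All elements of $J$ taking $b$ to $b'$ then induce the same bijection $E(\alpha'b)\to E(\alpha'b')$. This bijection is invariant under $\Gamma_{\alpha'b}\cap\Gamma_{\alpha'b'}$, which normalises $J$. That contradicts (R2), and the claim follows.

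For an $(n+1)$-arc $\beta$ extending $\alpha$, we now have $\Gamma_\alpha=K\Gamma_\beta$. So $\Gamma_\alpha$ and $\Gamma_\beta$ induce the same group on the ball of radius $2$ about $x_0$. The reverse of $\alpha$ is rich, hence so is the reverse of $\beta$. This completes the induction. ∎

**Proposition 5.** *Let $\Sigma$ be a connected thick locally finite graph, and let $\Gamma\le\operatorname{Aut}\Sigma$. Then $\Sigma$ is a tree if one of the following holds:*

- *(i) $\Gamma$ is transitive on $5$-arcs, and $\Gamma_x$ is $3$-transitive on $N(x)$ and transitive on the unordered $(2,2,2)$-spiders at $x$;*
- *(ii) $\Gamma$ is locally $10$-arc-transitive, and every $\Gamma_x$ is transitive on the $(2,2,3)$-spiders at $x$.*

*Proof.* Lift $\Gamma$ to the universal covering tree. This preserves the vertex stabilisers and their actions on the arcs starting at the fixed vertex. So it preserves the hypotheses.

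If the stabilisers are infinite, Lemma 4 shows that $\Gamma$ is locally $n$-arc-transitive on $\Sigma$ for all $n$. A cycle would give a closed arc. Changing its last vertex would give a nonclosed arc with the same start and length. So $\Sigma$ has no cycle.

It remains to exclude finite stabilisers. In case (ii) they contradict (BS).

In case (i), apply (W). The amalgam determines the action of $\Gamma_x$ on the $2$-arcs starting at $x$. So this is the action of a group of collineations of $W(q)$ or $H(q)$, fixing a point $p$, on the other points collinear with $p$.

Consider the standard embedding of the polygon in $PG(3,q)$ or $PG(6,q)$. The lines of the polygon through $p$ form the full pencil through $p$ in a projective plane, and all collineations are induced by semilinear maps (see [14]). An unordered $(2,2,2)$-spider is a triple of points of this plane, other than $p$, on three distinct lines through $p$. Some such triples lie on a projective line and some do not. So there are at least two orbits, a contradiction. ∎

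## 5. Proof of Theorem A

Let $G$ be connected and locally finite, of diameter at least $3(k-1)$. The diameter condition is automatic if $G$ is infinite. Suppose $G$ is $k$-CS-transitive with $k\ge9$ (the *transitive case*), or $k$-CS-homogeneous with $k\ge7$ (the *homogeneous case*).

All cells are finite, so Theorem 3 applies, and $Y$ inherits the symmetry hypothesis. We show that $\Delta$ is a tree or $Y$ is a cycle. This suffices. If $\Delta$ is a tree, it has no leaves, so deleting one cell from $G$ leaves at least two infinite components. If $Y$ is a cycle, then $G$ is finite.

### Case (a) of Theorem 3

Consider a spider in $\Delta$ whose legs end in points and which contains exactly $k$ points. Since $\Delta$ has girth at least $4d>2k$, these points induce a connected subgraph of $Y$ determined by the leg lengths and the type of the centre. They also determine the spider, because its lines are exactly the lines containing two of them.

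In the transitive case, use the spiders
$$(2,4,2k-8)\text{ centred at a point},\qquad (3,5,2k-11)\text{ centred at a line}.$$
Each has $k$ points and three different leg lengths. So $\operatorname{Aut}Y$ is transitive on the ordered spiders of each kind. The two longer legs of the first kind also give transitivity on the $(2k-4)$-arcs starting at points.

In the homogeneous case, use $(2,4,2k-8)$ at points and $(3,3,2k-9)$ at lines. Homogeneity gives transitivity on the ordered spiders of each kind. Applied to induced paths, it also gives transitivity on the $(2k-2)$-arcs starting at points.

In both cases every $(2,2,3)$-spider extends to one of these spiders, and the group is transitive on the $12$-arcs starting at points. An $11$-arc starting at a line extends backwards to such a $12$-arc. So the group is locally $11$-arc-transitive. By Proposition 5(ii), $\Delta$ is a tree.

### Cases (b) and (c) of Theorem 3

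Put $n=k$ in case (b) and $n=k+1$ in case (c). The girth of $\Theta$ is at least $2d>n$. An $n$-vertex subtree of $\Theta$ gives a connected induced $k$-vertex subgraph of $Y$, namely itself or its line graph. Automorphisms of $Y$ act on $\Theta$. Therefore:

$(*)$ *Any two isomorphic $n$-vertex subtrees of $\Theta$ are equivalent. In the homogeneous case, every isomorphism between them extends to an automorphism.*

If $\Theta$ is $2$-regular, then $Y$ is a cycle or a double ray, and we are done.

Suppose $\Theta$ is thick. As $n\ge7$, the $(1,2,n-4)$-spider has distinct leg lengths. Applied to this spider, $(*)$ gives $3$-transitivity on neighbourhoods and transitivity on $(n-2)$-arcs, hence on $5$-arcs. Applied to the $(2,2,n-5)$-spider, it gives transitivity on unordered $(2,2,2)$-spiders. By Proposition 5(i), $\Theta$ is a tree.

In the remaining case $\Theta$ has degrees $2$ and $r\ge3$, so it is the subdivision of an $r$-regular graph $\Sigma$. By Theorem 3, $n$ is even. The ends of an $n$-vertex path therefore have different degrees, and no automorphism reverses it. This excludes the homogeneous case, so $n\ge10$. Apply $(*)$ to three trees.

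- The $n$-vertex path gives transitivity on the $9$-arcs of $\Theta$ starting in $V(\Sigma)$. These correspond to the $5$-arcs of $\Sigma$.
- The $(1,2,n-4)$-spider gives $3$-transitivity on neighbourhoods in $\Sigma$.
- The $(3,3,n-7)$-spider gives transitivity on the unordered $(3,3,3)$-spiders of $\Theta$. These correspond to the unordered $(2,2,2)$-spiders of $\Sigma$.

By Proposition 5(i), $\Sigma$ is a tree. Hence so are $\Theta$ and $\Delta$.

### Sharpness

Tutte's $8$-cage is a cubic $5$-arc-transitive graph of girth $8$ on $30$ vertices. Let $\Sigma$ be its maximal abelian cover. The deck group is $\mathbb Z^{16}$, acting freely with finite quotient, so $\Sigma$ has one end. All automorphisms lift, because the commutator subgroup of the fundamental group is characteristic. Thus $\Sigma$ is cubic and $5$-arc-transitive, with girth at least $8$. Its subdivision $\Theta$ and the line graph $L(\Theta)$ also have one end.

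*The graph $\Sigma$ is $k$-CS-homogeneous for $k\le6$.* A connected subgraph on at most six vertices is a tree. A longest path in this tree has length at most $5$. Every other vertex of the tree is the third neighbour of an inner vertex of that path. An isomorphism between two such trees agrees on a longest path with an automorphism of $\Sigma$, and therefore agrees with it on the whole tree.

*The graph $\Theta$ is $8$-CS-transitive.* A connected subgraph $F$ on eight vertices is a tree with seven edges. So it contains at least three vertices of $\Sigma$, and at most five subdivision vertices. The corresponding edges of $\Sigma$ form a tree $F^+$ on at most six vertices.

If $F_1\cong F_2$, then some isomorphism between them preserves the two kinds of vertices. This is automatic if they have a vertex of degree $3$. Otherwise they are paths on eight vertices, and one of the two isomorphisms works. Such an isomorphism induces an isomorphism $F_1^+\to F_2^+$, which extends to an automorphism of $\Sigma$ by the case $k\le 6$.

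*The graph $L(\Theta)$ is $7$-CS-transitive.* Its connected induced subgraphs on seven vertices are the line graphs of the eight-vertex subtrees of $\Theta$. By Whitney's theorem, trees with isomorphic line graphs are isomorphic. So the assertion follows from the $8$-CS-transitivity of $\Theta$. ∎

## 6. Proof of Theorem B

**Sufficiency.** An induced $k$-vertex path either lies inside a given module or meets it at most once. So in each listed graph, every such path projects bijectively to an induced path of the base graph.

The induced $k$-vertex paths of $X_{\kappa,\lambda}$ correspond to the paths of length $2k-2$ in its biregular incidence tree whose ends are points. In families (2) and (3), the induced $k$-vertex paths of the base correspond to the paths of one fixed odd length in $T_{\kappa,\lambda}$. In each case the class-preserving automorphisms of the tree are transitive on these unoriented paths.

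These automorphisms lift to $G$. Vertex-transitivity of the substituted graphs then lets us adjust each vertex of the path independently.

**Necessity.** Let a finite set $S_0$ separate tails of two metric rays. The graph $G$ has infinite diameter, so Section 3 applies. Take a geodesic of length at least $d$ from one tail to the other. If all cells were infinite, we could replace its inner vertices, one at a time, by vertices outside $S_0$. This is impossible, so some cell is finite and Theorem 3 applies.

A metric ray meets each cell finitely often. So the projection of each of its tails to $Y$ contains a ray. The finitely many cells meeting $S_0$ separate the projections of sufficiently late tails of our two rays, because a connected subgraph of $Y$ with at least two vertices lifts to a connected subgraph of $G$. Thus $Y$ has more than one end.

We now show that $\Delta$ is a tree. The use of nested separators follows the approach of [12]. Take $\mathcal S$ from (N), and put $U=\bigcup\mathcal S$.

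If $U=V(Y)$, put $t=1$. Otherwise put $t=2$. In this second case $Y$ is not vertex-transitive. By (S2), $d$ is then odd, so $d\ge5$, and the two vertex orbits form a bipartition of $Y$. One of them is $U$.

**Claim.** *For every straight path $P$ of length $2t$ with midpoint $v\in U$, some $S\in\mathcal S$ contains $v$ and has the ends of $P$ in different components of $Y-S$.*

Choose $S\in\mathcal S$ containing $v$. Let $A,B$ be the components of $Y-S$ containing two ends for which $S$ is a smallest separator. By minimality, $v$ has neighbours in both $A$ and $B$. These components are connected and infinite, and $Y$ is bipartite if $t=2$. So some reduced path of length $2t$ with midpoint $v$ has one end in each of them.

It remains to show that all straight paths of length $2t$ with midpoint $v$ are equivalent. If $t=2$, (S2) gives at most two orbits of straight paths of length $4$, and they are distinguished by the orbit of the midpoint.

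If $t=1$, two straight paths $avb$ and $a'vb$ are equivalent: continue both by the same two reduced steps beyond $b$, and use (S2). The nonadjacent pairs in $N(v)$ form the edge set of a connected complete multipartite graph. So any two straight paths of length $2$ with midpoint $v$ are linked by a chain of such replacements. This proves the claim.

Suppose $\Delta$ has a cycle. Its points form a cycle $C$ of $Y$, all of whose subpaths of length $2t$ are straight. Consider pairs $(S,A)$ where $S\in\mathcal S$ meets $C$, and $A$ is a component of $Y-S$ meeting $C\cap U$. Such pairs exist by the claim. Choose one with $|A\cap C\cap U|$ minimal.

Consecutive vertices of $U$ on $C$ are $t$ steps apart. So $C$ has a subpath $v\dots a\dots a'$ of length $2t$ with $v\in S$ and midpoint $a\in A\cap U$. By the claim, there is $S'\in\mathcal S$ containing $a$ such that $v$ and $a'$ lie in different components $A'$ and $B'$ of $Y-S'$.

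Since $S$ meets $A'$, it misses $B'$. The set $B'\cup\{a\}$ is connected; if $t=2$, this holds because the vertex between $a$ and $a'$ is outside $U$, hence outside $S'$. Therefore $B'\subseteq A\setminus\{a\}$, and $(S',B')$ contradicts minimality.

Thus $\Delta$ is a tree. By Theorem 3, $Y$ is $X_{\kappa,\lambda}$, or $L(T_{\kappa,\lambda})$ with $k$ odd, or $T_{\kappa,\lambda}$ with $k$ even. No cell contains an induced $k$-vertex path, since such paths are geodesics.

If $G$ is vertex-transitive, its cells are isomorphic, finite and vertex-transitive, and $G$ is on the list. Otherwise (S2) shows that $k$ is even, that $G$ has two vertex orbits, and that every straight edge joins them. Every edge between distinct cells is straight. So each cell lies in one orbit, and $Y$ is bipartite. This gives family (3). ∎

## 7. Proof of Corollary C

Let $G$ be connected, locally finite and $7$-CH. If $G$ is infinite, Theorem A shows that it has more than one end. Gray [11] proved that locally finite $3$-CH graphs with more than one end are CH.

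Suppose $G$ is finite and not CH. By [6, Corollary 1.9], every neighbourhood is a disjoint union of at least three cliques, each of order at least $2$. Moreover, two vertices at distance $2$ have a unique common neighbour. So the incidence graph $\Delta$ of vertices (points) and maximal cliques (lines) is finite and thick.

Let $p_1,\dots,p_g$ be the points of a shortest cycle of $\Delta$. Then $g\ge5$. Every reduced walk on fewer than $g$ points is an induced path. A reduced walk on $g$ points is an induced path unless its ends are adjacent.

If $g\ge8$, then $7$-CS-homogeneity gives transitivity on the $12$-arcs of $\Delta$ starting at points. So $\Delta$ is locally $11$-arc-transitive, contradicting (BS).

If $g\le7$, let $f$ be a third point on the line through $p_{g-1}$ and $p_g$. Let $f'\ne p_{g-1}$ lie on a line through $p_{g-1}$ that contains neither $p_{g-2}$ nor $p_g$. The only common neighbour of $p_1$ and $p_{g-1}$ is $p_g$. Hence both $p_1\dots p_{g-1}f$ and $p_1\dots p_{g-1}f'$ are induced paths.

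Some automorphism therefore fixes $p_1,\dots,p_{g-1}$ and maps $f$ to $f'$. It must fix $p_g$. But $f\sim p_g$ and $f'\not\sim p_g$, a contradiction. ∎
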